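\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wei}[1]{\langle#1\rangle}

\begin{document}
\title[Stokes systems with unbounded viscosity]{Mixed-norm gradient estimates for non-stationary Stokes systems with unbounded viscosity}
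\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76D07, 35B65, 35K65, 42B25}
\keywords{time-dependent Stokes system, unbounded coefficients, mixed norms, small mean oscillation}

\begin{abstract}
We prove interior $L_{s,q}$-estimates of the gradient, free of the pressure and valid for all $s,q\in(1,\infty)$, for time-dependent Stokes systems whose viscosity is bounded from below but not from above. Our first theorem extends a theorem of Dong and Phan, under their mean oscillation condition, to viscosity tensors of unbounded size with a bounded ellipticity ratio. Our second theorem needs nothing but the lower ellipticity bound when the viscosity is a matrix whose spatial mean oscillation is small uniformly in time. Both theorems yield regularity, and not only a priori bounds. We also show that the first estimate holds with the oscillation measured in $L_{\alpha_0}$ if and only if $\alpha_0>\max(s',q')$.
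\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns interior gradient estimates in mixed Lebesgue norms for non-stationary Stokes systems with unbounded viscosity. In dimension $d\ge2$, we consider
\begin{equation}\label{stokes}
u_t-\Div(ADu)+\nabla p=\Div f,\quad \Div u=g.
\end{equation}
The unknowns are the velocity $u(t,x)\in\bR^d$ and the pressure $p(t,x)$. The matrix $f$, the function $g$, and the viscosity tensor $A=(A^{ij}_{kl}(t,x))$ are given. We write $(ADu)_{ki}=A^{ij}_{kl}D_ju_l$ and $(\Div f)_k=D_if_{ki}$. The choice $A^{ij}_{kl}=a_{ij}\delta_{kl}$ gives
\begin{equation}\label{stokes-a}
u_t-D_i(a_{ij}D_ju)+\nabla p=\Div f,\quad \Div u=g.
\end{equation}
For \eqref{stokes-a} with coefficients of small mean oscillation in $x$, Dong and Phan \cite{DP} proved that
\begin{equation}\label{DP-est}
\norm{Du}_{L_{s,q}(Q_{1/2})}\le N\Big[\norm{f}_{L_{s,q}(Q_1)}+\norm{g}_{L_{s,q}(Q_1)}+\norm{u}_{L_{s,q}(Q_1)}\Big].
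\end{equation}
In their theorem the skew-symmetric part of $a$ may be singular, but the symmetric part must be bounded, and $Du$ must be known to lie in $L_{s,q}$. Our aim is to remove these two restrictions and to find the exact integrability needed in the oscillation condition.

Let $A[\xi]$ be the matrix with entries $A^{ij}_{kl}\xi_i\xi_j$. Our first result uses the following ellipticity condition. There are a constant $\nu\in(0,1)$ and a measurable function $\mu(t,x)\ge1$ such that
\begin{equation}\label{ell}
A[\xi]\eta\cdot\eta\ge\nu\mu,\quad |A[\xi]|\le\nu^{-1}\mu,\quad |A[\xi]\xi\cdot\eta|\le\nu^{-1}
\end{equation}
for all unit vectors $\xi\perp\eta$. No upper bound is placed on $\mu$. For \eqref{stokes-a}, the condition reads $\nu\mu\le a_{ij}\xi_i\xi_j\le\nu^{-1}\mu$, and it does not involve the skew-symmetric part. It also holds for the Newtonian stress $ADu=\mu(Du+Du^T)$, and for every bounded tensor satisfying the Legendre--Hadamard condition.

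We need some notation. For $z_0=(t_0,x_0)$, let $Q_r(z_0)=(t_0-r^2,t_0]\times B_r(x_0)$. The center is omitted when it is the origin. The average of $F$ over a space-time set $Q$ is $(F)_Q$, and the average of $F(t,\cdot)$ over a ball $B$ is $[F]_B=[F]_B(t)$. The exponent conjugate to $s$ is $s'$, and
\[
\norm{F}_{L_{s,q}(I\times B)}=\Big(\int_I\norm{F(t,\cdot)}_{L_q(B)}^s\,dt\Big)^{1/s}.
\]
Up to a constant factor in $\delta$, the next condition is the one used in \cite{DP}. It originates in Krylov's VMO$_x$ condition \cite{Kry}.

\begin{assumption}[$\delta,\alpha_0$]\label{osc}
There is $R_0\in(0,1/4)$ such that
\[
\fint_{Q_r(z_0)}\big|A(t,x)-[A]_{B_r(x_0)}(t)\big|^{\alpha_0}\,dx\,dt\le\delta^{\alpha_0}
\]
whenever $z_0\in Q_{2/3}$ and $r\in(0,R_0)$.
\end{assumption}

Given $f,g\in L_1(Q_1)$, we call $u$ a weak solution of \eqref{stokes} in $Q_1$ if $u$, $Du$, and $ADu$ are integrable, $\Div u=g$, and
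\[
\int_{Q_1}u\cdot\phi_t\,dx\,dt=\int_{Q_1}(ADu+f):D\phi\,dx\,dt
\]
for all $\phi\in C_0^\infty((-1,0)\times B_1)^d$ with $\Div\phi=0$. The definition in other cylinders is the same. Nothing is assumed about $p$ or $u_t$.

Our first theorem allows the viscosity to be unbounded in both $t$ and $x$.

\begin{theorem}\label{thmA}
Let $s,q\in(1,\infty)$, $\nu\in(0,1)$, $\alpha_0\in(\max(s',q'),\infty)$, and $q_0\in(\alpha_0',\infty)$. There is $\delta=\delta(d,\nu,s,q,\alpha_0,q_0)>0$ with the following property. Suppose that $A\in L_1(Q_1)$ satisfies \eqref{ell} and Assumption \ref{osc} $(\delta,\alpha_0)$. Then every weak solution of \eqref{stokes} in $Q_1$ with $Du\in L_{q_0}(Q_1)$ satisfies
\begin{equation}\label{estA}
\begin{split}
\norm{Du}_{L_{s,q}(Q_{1/2})}&\le N\Big[\norm{f}_{L_{s,q}(Q_1)}+\norm{g}_{L_{s,q}(Q_1)}\Big]\\
&\quad+N_1\Big[\norm{u}_{L_{s,1}(Q_1)}+\norm{[\mu]_{B_1}u}_{L_1(Q_1)}\Big].
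\end{split}
\end{equation}
Here $N=N(d,\nu,s,q,\alpha_0,q_0)$, and $N_1$ depends in addition on $R_0$.
\end{theorem}

Neither $\delta$ nor the constants depend on $\mu$. If $\mu\in L_{s',1}(Q_1)$, H\"older's inequality bounds the last norm by a multiple of $\norm{u}_{L_{s,1}(Q_1)}$, and we obtain \eqref{DP-est}. In general the last term cannot be dropped; see Remark \ref{rem-mu}.

Condition \eqref{ell} still bounds the ratio of the viscosities in different directions. Our second theorem removes this bound as well, provided that the oscillation is small at almost every time.

\begin{theorem}\label{thmB}
Let $s,q,q_0\in(1,\infty)$ and $\nu\in(0,1)$. There is $\delta=\delta(d,\nu,s,q,q_0)>0$ with the following property. Suppose that $a\in L_1(Q_1)$, $R_0\in(0,1/4)$, and
\begin{equation}\label{condB}
a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad \fint_B\big|a(t,x)-[a]_B(t)\big|\,dx\le\delta
\end{equation}
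for all $\xi\in\bR^d$, a.e. $t\in(-1,0)$, and all balls $B\subset B_1$ of radius less than $R_0$. Then every weak solution of \eqref{stokes-a} in $Q_1$ with $Du\in L_{q_0}(Q_1)$ satisfies
\begin{equation}\label{estB}
\norm{Du}_{L_{s,q}(Q_{1/2})}\le N\Big[\norm{f}_{L_{s,q}(Q_1)}+\norm{g}_{L_{s,q}(Q_1)}+\norm{[|a|]_{B_1}u}_{L_{s,q}(Q_1)}\Big],
\end{equation}
where $N=N(d,\nu,s,q,q_0,R_0)$.
\end{theorem}

For example, let $b(x)=\log\log(e+1/|x|)$, an unbounded VMO function. Theorem \ref{thmA} applies to the Newtonian stress with $\mu=m(t)+b(x)$, where $m\ge1$ is any integrable function. Theorem \ref{thmB} applies to $a=I+\bar a(t)+b(x)\,e_1\otimes e_1$, where $\bar a$ is any integrable nonnegative definite matrix function.

Our last theorem shows that the range of $\alpha_0$ in Theorem \ref{thmA} is exact. The estimate fails at the endpoint, even if the symmetric part of $a$ is the identity.

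\begin{theorem}\label{thmC}
Let $s,q\in(1,\infty)$ and $1\le\alpha_0\le\max(s',q')$. For any $\delta>0$ and $N>0$, there is a bounded matrix function $a$ with symmetric part $I$, satisfying Assumption \ref{osc} $(\delta,\alpha_0)$ for every $R_0$, and there is a Lipschitz weak solution of \eqref{stokes-a} in $Q_1$ with bounded $f$ and $g$, for which \eqref{DP-est} is false. If $\alpha_0\le s'$, one can take $f=0$ and $g=0$.
\end{theorem}

Let us compare these results with earlier work. For constant coefficients, interior estimates without the pressure are due to Chen, Strain, Yau, and Tsai \cite{CSYT}, Jin \cite{Jin}, and Wolf \cite{Wolf}. The divergence form theorem of \cite{DP} is the special case of Theorem \ref{thmA} in which $A^{ij}_{kl}=a_{ij}\delta_{kl}$, $\mu\equiv1$, and $q_0=\min(s,q)$. Dong and Kwon \cite{DKw} turned that a priori estimate into a regularity theorem when the whole matrix $a$ is bounded. Their interior gradient theorem is also contained in Theorem \ref{thmA}, because for bounded coefficients the conditions with different $\alpha_0$ are equivalent after a change of $\delta$. See \cite{DLW} for another approach to interior regularity, and \cite{DKP} for boundary estimates. All these papers assume an upper ellipticity bound.

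For parabolic equations whose coefficients depend only on $t$, estimates independent of the upper bound were proved by Krylov and Priola \cite{KP}; see also \cite{Kim}. Their method relies on translation invariance. Stationary equations and systems with unbounded BMO coefficients were solved in $W^1_q$ for $q$ near $2$ in \cite{CMP,Str}, and related stationary estimates appear in \cite{Pas}. A different line of work, for instance \cite{CaMP}, treats singular coefficients in spaces weighted by their size. The proof of Theorem \ref{thmB} rests on an unweighted estimate, for all exponents, for a single parabolic equation with no upper bound on its coefficients (Proposition \ref{scalar}). As far as we know, this estimate is also new.

One natural question is left open. We do not know whether Theorem \ref{thmB} stays true, for $q_0>\alpha_0'$, if its oscillation condition is weakened to Assumption \ref{osc} with $\alpha_0>\max(s',q')$.

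We next outline the proofs. Following Serrin \cite{Serrin} and \cite{DP}, we remove the pressure by passing to the vorticity $\omega$. The mean oscillation estimates of \cite{DP} use the H\"older continuity of $\omega$ in time for the frozen system, and this is lost when $\mu$ is unbounded. We therefore estimate a square function of $\omega$ whose cancellation is in $x$ alone. In Theorem \ref{thmA}, the error made by freezing the coefficients is a commutator. We bound it by adapting Str\"omberg's sharp function argument (see \cite{Jan}); the use of commutators for VMO coefficients goes back to \cite{CFL}. We obtain regularity by truncating weights, as in \cite{BDS}, and mixed norms by Rubio de Francia's construction \cite{CUMP}. In Theorem \ref{thmB} the coefficients are never frozen. Instead, an energy inequality for sequences of resolvent equations, which uses only the lower bound, is applied to the Littlewood--Paley pieces of the solution. The examples in Theorem \ref{thmC} are shear flows driven on a Cantor set of times.

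Section \ref{sec-pre} collects square function estimates and treats coefficients that depend only on time. Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC} are proved in Sections \ref{sec-A}, \ref{sec-B}, and \ref{sec-C}, respectively.

\section{Preliminary estimates}\label{sec-pre}

\subsection{Square function estimates}
The norm of a sequence $(F_j)$ always means the norm of $(\sum_j|F_j|^2)^{1/2}$. For a kernel $\Theta$ on $\bR^d$, we write $\Theta_j(x)=2^{jd}\Theta(2^jx)$. Convolutions are taken in $x$ only. Let $\cM_t$ and $\cM_x$ be the uncentered Hardy--Littlewood maximal operators in $t$ and in $x$, and let $\cM=\cM_t\cM_x$. Then $(|F|)_Q\le\cM F$ on any cylinder $Q$.

For $K\ge1$, let $\cW_K$ be the set of positive locally integrable functions $w$ on $\bR^{d+1}$ with
\[
\cM_tw\le Kw,\quad \cM_xw\le Kw\quad\text{a.e.}
\]
Such a function is an $A_1$ weight in each variable separately, and also for the parabolic distance. If $w\in\cW_K$, then $\min(w,n)\in\cW_K$ for all $n>0$.

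We use the following classical facts.

\begin{lemma}\label{tools}
Let $\gamma\in(1,\infty)$, let $w\in\cW_K$, and let $\Theta$ be a Schwartz function on $\bR^d$ with integral zero. The constants below depend only on $d$, $\gamma$, $K$, and $\Theta$.

\textup{(i)} In $L_\gamma(\bR^{d+1},w)$ and in $L_\gamma(\bR^d)$,
\[
\norm{(\Theta_j*F)}\le N\norm{F},\qquad \Big\|\sum_j\Theta_j*F_j\Big\|\le N\norm{(F_j)}.
\]

\textup{(ii)} In $L_\gamma(\bR^{d+1},w)$ we have $\norm{(\cM F_j)}\le N\norm{(F_j)}$. Moreover, $\cM_t$ and $\cM_x$ are bounded on $L_{s,q}(\bR^{d+1})$ for $s,q\in(1,\infty)$.

\textup{(iii)} In $L_\gamma(\bR^d)$ we have $\norm{(\Theta_j*(bF)-b\,\Theta_j*F)}\le N\norm{b}_{\BMO}\norm{F}$.

\textup{(iv)} If $P$ is a parabolic dyadic cube and $G$ is bounded on $P$, then
\[
\norm{G}_{L_\gamma(P,w)}\le N\norm{G^\#+(|G|)_P}_{L_\gamma(P,w)},
\]
where $G^\#(z)$ is the supremum of $(|G-(G)_{P'}|)_{P'}$ over dyadic cubes $P'$ with $z\in P'\subset P$.
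\end{lemma}

Parts (i) and (ii) are the weighted Littlewood--Paley and Fefferman--Stein inequalities \cite{RRT,FS,AJ}, applied one variable at a time. Part (iii) follows from the commutator theorem \cite{CRW,Jan} for the Calder\'on--Zygmund kernels $\sum_j\pm\Theta_j$, together with Khintchine's inequality. Part (iv) follows from \cite[Theorem 2.3 (i)]{DK}. By randomization, (i) and (iii) extend to $\ell_2$-valued functions. By integration in $t$, they hold in $L_{s,q}$.

Fix an even nonnegative $\varphi\in C_0^\infty(B_1)$ with integral one, and set
\[
\psi=\Delta^{d+2}\varphi,\qquad T_jF=\psi_j*F.
\]
Since $\hat\varphi(\xi)=\int\varphi(x)\cos(x\cdot\xi)\,dx$, we have $\hat\psi(\xi)\ne0$ for $0<|\xi|\le1$. The vorticity $\omega=\nabla\times u$ is the matrix $\omega_{kl}=D_lu_k-D_ku_l$. It satisfies
\begin{equation}\label{hodge}
\Delta u=\Div\omega+\nabla\Div u.
\end{equation}
The next lemma recovers $Du$ locally from the pieces $T_j^2\omega$.

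\begin{lemma}\label{repr}
There is a tensor-valued Schwartz function $\Theta$ with integral zero for which the following holds. Let $\rho=2^{-j_0}$, $R+3\rho\le1$, and $u\in W^1_1(B_1)^d$. Put $\omega=\nabla\times u$ and $g=\Div u$. Then, a.e. in $B_R$,
\[
Du=\sum_{j\ge j_0}\Theta_j*\big(1_{B_{R+\rho}}T_j^2(\omega,g)\big)+\mathcal R,\qquad |\mathcal R|\le N(d)\rho^{-d-1}\norm{u}_{L_1(B_1)}.
\]
\end{lemma}

\begin{proof}
Let $U=u1_{B_1}$, and let $\Omega=(\nabla\times U,\Div U)$ in the sense of distributions on $\bR^d$. Take a Schwartz function $\chi$ with $\hat\chi=1$ on $B_{1/4}$ and $\operatorname{supp}\hat\chi\subset B_{1/2}$. By \eqref{hodge}, $\widehat{DU}=\mathfrak m(\xi)\hat\Omega$, where $\mathfrak m$ is smooth away from the origin and homogeneous of degree zero. Define
\[
\hat\Theta(\xi)=\big(\hat\chi(\xi/2)-\hat\chi(\xi)\big)\,\mathfrak m(\xi)\,\hat\psi(\xi)^{-2}.
\]
Then
\[
\chi_J*DU=\chi_{j_0}*DU+\sum_{j_0\le j<J}\Theta_j*T_j^2\Omega.
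\]
As $J\to\infty$, the left-hand side tends to $Du$ a.e. in $B_R$. Also, $|\chi_{j_0}*DU|\le N\rho^{-d-1}\norm{U}_{L_1}$, and $T_j^2\Omega=T_j^2(\omega,g)$ in $B_{R+\rho}$. Finally, $\norm{T_j^2\Omega}_{L_1}\le N2^j\norm{U}_{L_1}$ and $|\Theta_j(y)|\le N2^{jd}(2^j\rho)^{-d-2}$ for $|y|\ge\rho$. Hence, in $B_R$,
\[
\big|\Theta_j*(1_{\bR^d\setminus B_{R+\rho}}T_j^2\Omega)\big|\le N2^{-j}\rho^{-d-2}\norm{U}_{L_1}.
\]
Summing over $j\ge j_0$ proves the lemma.
\end{proof}

\subsection{Stokes systems with coefficients depending only on time}
Testing \eqref{stokes} with $\Div\Psi$, where $\Psi$ is skew-symmetric, gives
\begin{equation}\label{vort}
\omega_t=\nabla\times\Div(ADu+f).
\end{equation}
Thus, after a change on a null set of times, $\omega$ is absolutely continuous in $t$ with values in $H^{-d-2}$. Pointwise values of $T_j\omega$ refer to this representative.

In the following estimate, the size of the viscosity enters only through the last term.

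\begin{lemma}\label{frozen}
Let $r=2^{-j}\le\rho=2^{-j_0}$. Suppose that $\bar A(t)$ is integrable and satisfies \eqref{ell} with a function $\bar\mu(t)\ge1$. Let $v$ be a weak solution of
\[
v_t-\Div(\bar ADv)+\nabla p=\Div F,\quad \Div v=G\quad\text{in }Q_{2\rho}(z_0).
\]
Then, with $N=N(d,\nu)$,
\[
|T_j(\nabla\times v)(z_0)|\le N\sum_{m=0}^{j-j_0}2^{-m(d+2)}(|F|+|G|)_{Q_{2^{m+1}r}(z_0)}+\frac{Nr^{d+1}}{\rho^{2d+4}}\int_{Q_{2\rho}(z_0)}\bar\mu|v|.
\]
\end{lemma}

\begin{proof}
By translation and scaling, we may assume that $z_0=0$, $r=1$, and $\rho\ge1$. Put $n_0=2d+4$ and $|z|=|t|^{1/2}+|x|$. It suffices to prove
\begin{equation}\label{frozen1}
|\psi*(\nabla\times v)(0)|\le N\int_{Q_{2\rho}}(1+|z|)^{-n_0}(|F|+|G|)+N\rho^{-n_0}\int_{Q_{2\rho}}\bar\mu|v|.
\end{equation}

{\em Step 1: the adjoint solution.} Let $\Pi(\xi)$ be the orthogonal projection onto $\xi^\perp$, and set
\[
H(t,\xi)=\Pi\,\bar A(t)[\xi]^T\,\Pi+\bar\mu(t)|\xi|^2(I-\Pi).
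\]
This real matrix is even in $\xi$ and commutes with $\Pi$. By \eqref{ell},
\[
H\eta\cdot\eta\ge\nu\bar\mu|\xi|^2|\eta|^2\quad\text{for all }\eta\in\bR^d,\qquad |\partial_\xi^\beta H|\le N_\beta\,\bar\mu|\xi|^{2-|\beta|}.
\]
For $t\le0$, let $E_t=HE$ with $E(0,\xi)=I$, and put $\sigma=\int_t^0\bar\mu\ge|t|$. For $t\le\tau\le0$ we have $|E(t)E(\tau)^{-1}|\le\exp(-\nu|\xi|^2\int_t^\tau\bar\mu)$. Duhamel's formula and induction on $|\beta|$ then give
\begin{equation}\label{Ebound}
|\partial_\xi^\beta E|\le N_\beta|\xi|^{-|\beta|}(1+\sigma|\xi|^2)^{|\beta|}e^{-\nu\sigma|\xi|^2}\le N_\beta|\xi|^{-|\beta|}e^{-\nu|t||\xi|^2/2}.
\end{equation}
Fix $k,l$, and let $\phi_0=e_kD_l\psi-e_lD_k\psi$. Define $\phi$, $\Psi$, and $\pi$ by
\[
\hat\phi=E\hat\phi_0,\qquad \Psi=\Delta^{-1}\nabla\times\phi,\qquad \hat\pi=i|\xi|^{-2}\big(\Pi\,\bar A[\xi]\xi\big)\cdot\hat\phi.
\]
Then $\Div\phi=0$, the matrix $\Psi$ is skew-symmetric, and $\phi=\Div\Psi$. With $\bar A^*$ the adjoint tensor, we have
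\[
\phi_t+\Div(\bar A^*D\phi)=\nabla\pi,
\]
since both sides have Fourier transform $-(I-\Pi)\bar A[\xi]^T\hat\phi$. Because $\psi=\Delta^{d+2}\varphi$, the function $\Psi(0,\cdot)$ is supported in $B_1$.

By the third inequality in \eqref{ell}, the homogeneous polynomial $|\xi|^2\Pi\,\bar A[\xi]\xi$ has coefficients bounded by $N(d,\nu)$. The Schwartz function $\hat\phi_0$ vanishes to order $n_0+1$ at the origin. So \eqref{Ebound} yields, for all $\beta$ and $n$,
\[
|\partial_\xi^\beta\hat\Psi|+|\partial_\xi^\beta\hat\pi|+\bar\mu^{-1}|\partial_\xi^\beta\hat\Psi_t|\le N_{\beta,n}|\xi|^{n_0-|\beta|}(1+|\xi|)^{-n}e^{-\nu|t||\xi|^2/2}.
\]
We use this with $|\beta|\le n_0$ to get decay in $x$, and with $\beta=0$ to get decay in $t$. The result is
\begin{equation}\label{decay}
|D^n\Psi|+|D^n\pi|+\bar\mu^{-1}|D^n\Psi_t|\le N_n(1+|z|)^{-n_0},\quad n=0,1,\ldots.
\end{equation}

{\em Step 2: testing.} Take $\zeta\in C_0^\infty((-4\rho^2,4\rho^2)\times B_{2\rho})$ with $\zeta=1$ on $Q_\rho$ and with derivatives up to order three bounded by $N(d)$. The field $\tilde\phi=\Div(\zeta\Psi)$ is divergence free, and $\tilde\phi(0,\cdot)=\phi_0$. The error
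\[
\mathcal E=\tilde\phi_t+\Div(\bar A^*D\tilde\phi)-\nabla(\zeta\pi)
\]
vanishes in $Q_\rho$. The operator $\Div(\bar A^*D\,\cdot)$ is determined by its symbol, so it can be written with coefficients bounded by $N\bar\mu$. Hence \eqref{decay} gives $|\mathcal E|\le N\bar\mu\rho^{-n_0}$.

We have $\int v\cdot\tilde\phi\,dx=-\frac12\int(\nabla\times v):\zeta\Psi\,dx$. The two factors on the right are absolutely continuous in $t$, with values in $H^{-d-2}(B_{2\rho})$ and $H_0^{d+2}(B_{2\rho})$. Therefore the product rule applies, and
\begin{align*}
-\psi*(\nabla\times v)_{kl}(0)&=\int_{Q_{2\rho}}\big(v\cdot\tilde\phi_t-(\bar ADv+F):D\tilde\phi\big)\\
&=\int_{Q_{2\rho}}\big(v\cdot\mathcal E-G\zeta\pi-F:D\tilde\phi\big).
\end{align*}
Together with \eqref{decay}, this proves \eqref{frozen1}.
\end{proof}

\section{Unbounded viscosity tensors and proof of Theorem \ref{thmA}}\label{sec-A}

In this section, $A$ satisfies \eqref{ell} and Assumption \ref{osc} $(\delta,\alpha_0)$, and $u$ is a weak solution of \eqref{stokes} with $Du\in L_{q_0}(Q_1)$, where $q_0>\alpha_0'$. We extend $f$ and $g$ by zero outside $Q_1$. Constants $N$ depend only on $d$, $\nu$, $\alpha_0$, $q_0$, and $K$.

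Let $R\ge1/2$ and $\rho=2^{-j_0}$ satisfy
\begin{equation}\label{radii}
R+5d\rho\le2/3,\qquad 3d\rho<R_0.
\end{equation}
A parabolic dyadic cube of generation $l$ is a set
\[
P=4^{-l}(k_0,k_0+1]\times2^{-l}\big(k+(0,1]^d\big),\quad k_0\in\bZ,\ k\in\bZ^d.
\]
With $z_P$ the center of its top face, put
\[
P^*=Q_{2d2^{-l}}(z_P),\qquad P^{**}=Q_{3d2^{-l}}(z_P).
\]
Let $\cP$ consist of the cubes of generation $j_0$ that meet $Q_{R+\rho}$, together with all their dyadic subcubes. For $P\in\cP$ of generation $l$, one checks directly that:
\begin{itemize}
\item $P^{**}\subset Q_{R+5d\rho}$, and Assumption \ref{osc} applies to $P^{**}$;
\item $Q_{2^{1-l}}(z)\subset P^*$ for every $z\in P$;
\item if $P\subset P_0\in\cP$, the spatial $2^{-l}$-neighborhood of $P^*$ lies in $P_0^{**}$.
\end{itemize}
Let $B$ be the base of the cylinder $P^*$. For each integer $m\ge0$, define
\[
e_{P,m}=\fint_{P^*}\Big(\big|T_{l+m}\big((A-[A]_B)Du\big)\big|+\big[|A-[A]_B|\big]_B\,|T_{l+m}Du|\Big)\,dx\,dt.
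\]
These numbers measure the error made by freezing the coefficients. Our first lemma shows that they are square summable over the scales.

\begin{lemma}\label{comm}
Let $G_m=(\sum_{P\in\cP}e_{P,m}^21_P)^{1/2}$. For all $m\ge0$ and $w\in\cW_K$,
\[
\norm{G_m}_{L_{q_0}(\bR^{d+1},w)}\le N\delta\norm{Du}_{L_{q_0}(Q_{R+5d\rho},w)}.
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may keep only finitely many generations in the sum, so that $G_m$ is bounded. Choose $q_1\in(\alpha_0',q_0)$, and define $q_2>1$ by $1/q_2=1/\alpha_0+1/q_1$.

Fix $P_0\in\cP$, let $B_0$ be the base of $P_0^{**}$, and set
\[
\tilde A=(A-[A]_{B_0})1_{P_0^{**}},\qquad V=1_{P_0^{**}}Du.
\]
Let $P\subset P_0$ have generation $l$, and let $B$ be the base of $P^*$. On $P^*$ we have
\[
T_{l+m}\big((A-[A]_B)Du\big)=T_{l+m}(\tilde AV)-[\tilde A]_B\,T_{l+m}V
\]
and $|[\tilde A]_B|+[|A-[A]_B|]_B\le3\cM_x\tilde A$. Therefore
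\[
e_{P,m}1_P\le3\cM H_l,\qquad\text{where }H_l=|T_{l+m}(\tilde AV)|+(\cM_x\tilde A)\,|T_{l+m}V|.
\]
Let $S_{P_0}=(\sum_{P\subset P_0}e_{P,m}^21_P)^{1/2}$. Cubes of the same generation are disjoint. So Lemma \ref{tools} (i), (ii) without weight and H\"older's inequality give
\[
\norm{S_{P_0}}_{L_{q_2}}\le N\norm{(H_l)}_{L_{q_2}}\le N\norm{\tilde A}_{L_{\alpha_0}}\norm{V}_{L_{q_1}}.
\]
By Assumption \ref{osc}, it follows that
\[
(S_{P_0})_{P_0}\le N\delta\,(|Du|^{q_1})_{P_0^{**}}^{1/q_1}.
\]
Put $c=(\sum_{P\supsetneq P_0}e_{P,m}^2)^{1/2}$, which is zero if $P_0$ has generation $j_0$. On $P_0$ we have $0\le G_m-c\le S_{P_0}$. Since $P_0$ is arbitrary, on every $P\in\cP$ of generation $j_0$ we obtain
\[
G_m^\#+(G_m)_P\le N\delta\,\cM\big(1_{Q_{R+5d\rho}}|Du|^{q_1}\big)^{1/q_1}.
\]
Apply Lemma \ref{tools} (iv) on each such cube and sum the $q_0$-th powers. The lemma then follows from Lemma \ref{tools} (ii) with $\gamma=q_0/q_1$.
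\end{proof}

We now prove a weighted estimate. Let
\[
Y(t)=\norm{u(t,\cdot)}_{L_1(B_1)}+\norm{[\mu]_{B_1}u}_{L_1(Q_1)}.
\]

\begin{proposition}\label{weighted}
If $\delta=\delta(d,\nu,\alpha_0,q_0,K)$ is sufficiently small, then for all $w\in\cW_K$,
\[
\norm{Du}_{L_{q_0}(Q_{1/2},w)}\le N\norm{\,|f|+|g|\,}_{L_{q_0}(Q_1,w)}+NR_0^{-2d-3}\norm{Y}_{L_{q_0}(Q_1,w)}.
\]
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. We may also assume that $w$ is bounded, since we can replace it by $\min(w,n)$ and let $n\to\infty$ at the end. Then $Du\in L_{q_0}(Q_1,w)$.

Let $R$ and $\rho$ be as in \eqref{radii}. Fix $z=(t,x)\in Q_{R+\rho}$ and $r=2^{-j}\le\rho$. The tensor $\bar A=[A]_{B_r(x)}$ satisfies \eqref{ell} with $\bar\mu=[\mu]_{B_r(x)}\le r^{-d}[\mu]_{B_1}$. The function $v=T_ju$ solves the system of Lemma \ref{frozen} in $Q_{2\rho}(z)$, with
\[
F=T_jf+T_j\big((A-\bar A)Du\big),\qquad G=T_jg.
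\]
Here $F$ is integrable because $A-\bar A\in L_{\alpha_0}(Q_{3\rho}(z))$ and $q_0>\alpha_0'$. Hence $\bar ADv=T_j(ADu+f)-F$ is integrable too.

For $0\le m\le j-j_0$, let $P=P_{j-m}(z)$ be the cube of generation $j-m$ containing $z$, and let $B$ be the base of $P^*$. Since
\[
|\bar A-[A]_B|\le N2^{md}\big[|A-[A]_B|\big]_B,
\]
the average of $|T_j((A-\bar A)Du)|$ over $Q_{2^{m+1}r}(z)$ is at most $N2^{md}e_{P,m}$. Lemma \ref{frozen} therefore gives
\begin{align*}
|T_j^2\omega(z)|&\le N\cM(|T_jf|+|T_jg|)(z)+N\sum_{m=0}^{j-j_0}4^{-m}e_{P_{j-m}(z),m}\\
&\quad+N2^{-j}\rho^{-2d-4}\norm{[\mu]_{B_1}u}_{L_1(Q_1)}.
\end{align*}
Take the $\ell_2$-norm over $j\ge j_0$. The middle term contributes at most $N\sum_m4^{-m}G_m(z)$, and the last term at most $N\rho^{-2d-3}Y$. By Lemma \ref{repr}, Lemma \ref{tools} (i), (ii), and Lemma \ref{comm},
\begin{equation}\label{iterA}
\begin{split}
\norm{Du}_{L_{q_0}(Q_R,w)}&\le N\delta\norm{Du}_{L_{q_0}(Q_{R+5d\rho},w)}+N\norm{\,|f|+|g|\,}_{L_{q_0}(Q_1,w)}\\
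&\quad+N\rho^{-2d-3}\norm{Y}_{L_{q_0}(Q_1,w)}.
\end{split}
\end{equation}

Let $\rho_0$ be the largest power of $2$ with $10d\rho_0\le\min(R_0,1/6)$. Put $\rho_k=2^{-k}\rho_0$, $r_0=1/2$, and $r_{k+1}=r_k+5d\rho_k$. Each pair $(r_k,\rho_k)$ satisfies \eqref{radii}. Choose $\delta$ so that $N\delta\le2^{-2d-4}$ in \eqref{iterA}. Write \eqref{iterA} for $(r_k,\rho_k)$, multiply by $2^{-(2d+4)k}$, and sum over $k\ge0$. All the series converge, and the gradient terms with $k\ge1$ cancel. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\alpha_0'<\min(s,q)$, we may decrease $q_0$ so that $\alpha_0'<q_0<\min(s,q)$. Let $Z=L_{(s/q_0)',(q/q_0)'}(\bR^{d+1})$, and let $K$ be twice the norm of $\cM_t+\cM_x$ on $Z$. Take $\delta$ from Proposition \ref{weighted}. Given $h\ge0$ with $\norm{h}_Z=1$, set
\[
w=\sum_{n=0}^\infty K^{-n}(\cM_t+\cM_x)^nh.
\]
Then $w\ge h$, $\norm{w}_Z\le2$, and $w\in\cW_K$. Proposition \ref{weighted} and H\"older's inequality give
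\[
\int_{Q_{1/2}}|Du|^{q_0}h\,dx\,dt\le N\big\|\,|f|+|g|+R_0^{-2d-3}Y\big\|_{L_{s,q}(Q_1)}^{q_0}.
\]
Taking the supremum over $h$, we obtain \eqref{estA}.
\end{proof}

\section{Coefficients with no upper bound and proof of Theorem \ref{thmB}}\label{sec-B}

We first study the scalar operator $Lv=v_t-\Div(aDv)$ in $\bR^{d+1}$, where
\begin{equation}\label{global-a}
a\xi\cdot\xi\ge\nu|\xi|^2,\qquad \norm{a(t,\cdot)}_{\BMO(\bR^d)}\le\delta\quad\text{for a.e. }t.
\end{equation}
We consider finite families of equations
\begin{equation}\label{family}
(L+\lambda_j)v_j=\Div f_j+\lambda_j^{1/2}h_j,\qquad \lambda_j\in\{4^k:k\in\bZ\},
\end{equation}
in which the numbers $\lambda_j$ need not be distinct. Suppose that $a$ is smooth and bounded together with all its derivatives. Then energy estimates with polynomial weights show that $L+\lambda$ is a bijection of the Schwartz class for $\lambda>0$, and that the solution vanishes as long as the right-hand side has vanished. In the next proposition, this smoothness and boundedness are used only qualitatively.

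\begin{proposition}\label{scalar}
For $s,q\in(1,\infty)$, there are $\delta>0$ and $N$, depending only on $d,\nu,s,q$, with the following property. Let $a$ satisfy \eqref{global-a} and be smooth and bounded together with all its derivatives. If Schwartz functions $v_j,f_j,h_j$ satisfy \eqref{family}, then in $L_{s,q}(\bR^{d+1})$,
\begin{equation}\label{scalar-est}
\norm{(\lambda_j^{1/2}v_j)}+\norm{(Dv_j)}\le N\norm{(f_j,h_j)}.
\end{equation}
\end{proposition}

\begin{proof}
Call $(s,q)$ {\em good} if the assertion holds. Call it {\em half good} if the assertion holds with the term $\norm{(Dv_j)}$ omitted. Put $y_j=\lambda_j^{1/2}v_j$, $U=(y_j)$, and $\mathcal D=(f_j,h_j)$.

{\em Step 1: $(q,q)$ is half good for $q\ge2$.} This step uses only the lower bound on $a$. We have
\[
(L+\lambda_j)y_j=\Div(\lambda_j^{1/2}f_j)+\lambda_jh_j.
\]
For $k\in\bZ$, let $U_k$ be the vector of those $y_j$ for which $\lambda_j\le4^k$. Multiply the corresponding equations by $|U_k|^{q-2}y_j$, add them, and integrate over $\bR^{d+1}$. The time derivative integrates to zero, and
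\[
\sum_{\lambda_j\le4^k}aDy_j\cdot D(|U_k|^{q-2}y_j)=|U_k|^{q-2}\Big(\sum_{\lambda_j\le4^k}aDy_j\cdot Dy_j+(q-2)\,aD|U_k|\cdot D|U_k|\Big),
\]
which is at least $\nu|U_k|^{q-2}|DU_k|^2$. Also $|D(|U_k|^{q-2}U_k)|\le(q-1)|U_k|^{q-2}|DU_k|$. Young's inequality thus gives
\[
\int|U_k|^{q-2}\sum_{\lambda_j\le4^k}\lambda_jy_j^2\le N\int|U_k|^{q-2}\sum_{\lambda_j\le4^k}\lambda_j(|f_j|^2+h_j^2).
\]
On the left, keep only the terms with $\lambda_j=4^k$, and use
\[
|U_k|^q-|U_{k-1}|^q\le\tfrac q2|U_k|^{q-2}\big(|U_k|^2-|U_{k-1}|^2\big).
\]
We obtain
\[
\int\big(|U_k|^q-|U_{k-1}|^q\big)\le N\int|U|^{q-2}\sum_{\lambda_j\le4^k}4^{-k}\lambda_j(|f_j|^2+h_j^2).
\]
Now sum over $k$. The left-hand side telescopes, and on the right each $j$ carries a geometric series with sum $4/3$. Hence $\int|U|^q\le N\int|U|^{q-2}|\mathcal D|^2$, and H\"older's inequality completes the step.

{\em Step 2: a half good pair is good.} Let $S_k$, $k\in\bZ$, be a standard homogeneous Littlewood--Paley decomposition in $x$, and let $\tilde S_k=4^k\Delta^{-1}S_k$. Let $\theta$ be a negative power of $4$. For pairs $(j,k)$ with $\lambda_j\le\theta4^k$, we apply $S_k$ to \eqref{family} and get
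\[
(L+\theta4^k)S_kv_j=\Div\big(S_kf_j+[S_k,a]Dv_j+(\theta-4^{-k}\lambda_j)\tilde S_kDv_j\big)+\lambda_j^{1/2}S_kh_j,
\]
where $[S_k,a]=S_ka-aS_k$. Every finite subfamily of these equations has the form \eqref{family}, with parameters $\theta4^k$. The hypothesis and Lemma \ref{tools} (i), (iii) give
\[
\theta^{1/2}\norm{(2^kS_kv_j)_{\lambda_j\le\theta4^k}}\le N\norm{\mathcal D}+N(\delta+\theta)\norm{(Dv_j)}.
\]
For the remaining pairs we have $2^k\le\theta^{-1/2}\lambda_j^{1/2}$, and so
\[
\norm{(2^kS_kv_j)_{\lambda_j>\theta4^k}}\le N\theta^{-1/2}\norm{U}\le N\theta^{-1/2}\norm{\mathcal D}.
\]
Lemma \ref{tools} (i) also gives $\norm{(Dv_j)}\le N\norm{(2^kS_kv_j)_{j,k}}$. Thus
\[
\norm{(Dv_j)}\le N\theta^{-1/2}\norm{\mathcal D}+N(\theta^{1/2}+\delta\theta^{-1/2})\norm{(Dv_j)}.
\]
The last term is absorbed by choosing first $\theta$ and then $\delta$ small.

{\em Step 3: if $(s,q)$ is good, so is $(s',q')$.} After reversing time, the adjoint $L^*$ is an operator of the same kind as $L$. If $(L^*+\lambda_j)\phi_j=\Div F_j+\lambda_j^{1/2}H_j$, then
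\begin{equation}\label{duality}
\int\big(\lambda_j^{1/2}v_jH_j-Dv_j\cdot F_j\big)=\int\big(\lambda_j^{1/2}\phi_jh_j-D\phi_j\cdot f_j\big).
\end{equation}
Sum over $j$, apply \eqref{scalar-est} to $(\phi_j)$, and take the supremum over Schwartz data $(F_j,H_j)$ of norm one in $L_{s,q}$.

{\em Step 4: if $(q,q)$ is half good, so is $(s,q)$ for every $s>q$.} The argument is modeled on the Garsia--Neveu lemma of martingale theory. Put $y(t)=\norm{U(t)}_{L_q(\bR^d)}$ and $b(t)=\norm{\mathcal D(t)}_{L_q(\bR^d)}$. Given $t_0<t_1$, take $\chi_n\in C_0^\infty(t_0,t_1)$ with $0\le\chi_n\uparrow1$. Let $U^n$ correspond to the Schwartz solutions with data $\chi_n(t)\mathcal D$. Then $U^n(t_0)=0$.

The propagator of $L$ is a positive contraction on $L_q(\bR^d)$. Hence the propagator of the family $(L+\lambda_j)$ is a contraction on $L_q(\bR^d;\ell_2)$. Duhamel's formula gives
\[
\norm{U(t)-U^n(t)}_{L_q}\le y(t_0)+o(1)\quad\text{as }n\to\infty,
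\]
uniformly on $[t_0,t_1]$. Applying the hypothesis to $U^n$ and letting $n\to\infty$, we find
\[
\int_{t_0}^{t_1}\big(y(t)-y(t_0)\big)_+^q\,dt\le N\int_{t_0}^{t_1}b^q\,dt.
\]
The function $y$ is continuous and decays rapidly. For $\tau>0$, we use the last inequality on each component of $\{y>\tau\}$ and get
\[
\int_\bR(y-\tau)_+^q\,dt\le N\int_{\{y>\tau\}}b^q\,dt.
\]
Multiply by $\tau^{s-q-1}$ and integrate over $\tau>0$. This gives $\int y^s\le N\int b^qy^{s-q}$, so that $\norm{y}_{L_s}\le N\norm{b}_{L_s}$.

By Steps 1--3, every pair $(q,q)$ is good. By Steps 4 and 2, every pair with $s>q$ is good. Step 3 then covers the pairs with $s<q$.
\end{proof}

To obtain regularity, and not only an a priori bound, we use a sum of two spaces. On $\bR^{d+1}_-=(-\infty,0)\times\bR^d$ and for $\Lambda\ge1$, let $X=X_\Lambda$ have the norm
\[
\norm{F}_X=\inf\big\{\norm{F'}_{L_{s,q}}+\Lambda\norm{F''}_{L_{q_0}}:F=F'+F''\big\}.
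\]
We write $\norm{F}_{X(Q)}=\norm{F1_Q}_X$. The dual norm is $\max(\norm{\cdot}_{L_{s',q'}},\Lambda^{-1}\norm{\cdot}_{L_{q_0'}})$. A linear operator of norm at most $N$ on both $L_{s,q}$ and $L_{q_0}$ has norm at most $N$ on $X$. In particular, Lemma \ref{tools} (i) and (iii) hold in $X$ uniformly in $\Lambda$. By Fatou's lemma,
\begin{equation}\label{supX}
\sup_{\Lambda\ge1}\norm{F}_{X_\Lambda}=\norm{F}_{L_{s,q}}.
\end{equation}

\begin{corollary}\label{rough}
There are $\delta>0$ and $N$, depending only on $d,\nu,s,q,q_0$, with the following property. Let $a$ be locally integrable and satisfy \eqref{global-a}. Suppose that \eqref{family} holds in $\bR^{d+1}_-$, with $v_j,\,|a||Dv_j|\in L_{q_0}(\bR^{d+1}_-)$ and $f_j,h_j\in X$. Then
\[
\norm{(\lambda_j^{1/2}v_j)}_X\le N\norm{(f_j,h_j)}_X.
\]
\end{corollary}

\begin{proof}
Compose $a$ with the nearest point projection onto the convex set
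\[
\{b\in\bR^{d\times d}:|b|\le n,\ b\xi\cdot\xi\ge\nu|\xi|^2\text{ for all }\xi\},
\]
and then mollify in $(t,x)$. The projection is $1$-Lipschitz, so the resulting matrix $\tilde a$ satisfies \eqref{global-a} with $2\delta$ in place of $\delta$. By dominated convergence, we can make $(a-\tilde a)Dv_j$ as small as we wish in $L_{q_0}$, and hence in $X$. The functions $v_j$ solve \eqref{family} with the matrix $\tilde a$ and with $f_j+(a-\tilde a)Dv_j$ in place of $f_j$. It is therefore enough to treat coefficients as in Proposition \ref{scalar}.

For $H_j\in C_0^\infty(\bR^{d+1}_-)$, let $\phi_j$ be the Schwartz solution of $(L^*+\lambda_j)\phi_j=\lambda_j^{1/2}H_j$. It vanishes for $t\ge-\ep$ with some $\ep>0$. Hence \eqref{duality} holds with $F_j=0$. Apply Proposition \ref{scalar} to $(\phi_j)$ in $L_{s',q'}$ and in $L_{q_0'}$, and take the supremum over $(H_j)$ of dual norm one.
\end{proof}

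\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $q_0\le\min(s,q)$, that $\delta\le1$, and that the right-hand side of \eqref{estB} is finite.

Cover $Q_{1/2}$ by finitely many cylinders $Q_{r/2}(z_0)$ with $z_0\in Q_{1/2}$ and $r=R_0/(2d)$, and rescale each $Q_r(z_0)$ to $Q_1$. This reduces the proof to the case where $a(t,\cdot)$ is defined on $(-1,1)^d$ and has BMO seminorm at most $N(d)\delta$ there. Extend $a(t,\cdot)$ to $\bR^d$ by repeated even reflections, and put $a=I$ for $t\notin(-1,0)$. Then \eqref{global-a} holds with $N(d)\delta$ in place of $\delta$. From now on, $N$ depends only on $d,\nu,s,q,q_0$.

Let $W_ju=2^{-j}T_j^2(\nabla\times u)$. Then $W_ju=\Theta_j*u$, where $\Theta=\Delta\tilde\Theta$ for a tensor-valued $\tilde\Theta\in C_0^\infty(B_2)$ with integral zero. Consequently $4^jW_ju=D_i(\tilde\Theta_j*D_iu)$. Let $\theta$ be a negative power of $4$, and put $\lambda_j=\theta4^j$. By \eqref{vort}, componentwise,
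\[
(L+\lambda_j)W_ju=\Div F_j,\qquad F_j^i=W_jf^i+[W_j,a_{il}]D_lu+\theta\,\tilde\Theta_j*D_iu,
\]
where $f^i$ is the $i$-th column of $f$.

Let $R\ge1/2$, and let $\ell$ be a power of $2$ with $R+4\ell\le1$. Put $\rho=2^{-j_0}=\theta\ell^2$. Take a smooth function $0\le\zeta\le1$ that equals $1$ on $Q_{R+\ell}$, vanishes in $\bR^{d+1}_-\setminus Q_{R+2\ell}$, and satisfies $|D\zeta|+|\zeta_t|\le N/\ell$. For $j\ge j_0$, the functions $v_j=\zeta W_ju$ solve \eqref{family} in $\bR^{d+1}_-$ with
\[
f_j=\zeta F_j-(aD\zeta)W_ju,\qquad h_j=\lambda_j^{-1/2}\big(\zeta_tW_ju-D\zeta\cdot F_j-D\zeta\cdot aDW_ju\big).
\]
These functions involve only the values of $u$ and $f$ in $Q_{R+4\ell}$. Since $\lambda_j^{-1/2}\le\ell$ and $|a|\ge\nu$,
\[
|f_j|+|h_j|\le N\big(|F_j|+\theta^{-1/2}\ell^{-1}|a|Z_j\big)1_{Q_{R+2\ell}},\qquad Z_j=|W_ju|+2^{-j}|DW_ju|.
\]

Let $\mathcal N$ denote the sum of the three norms on the right-hand side of \eqref{estB}. By Lemma \ref{tools} (i) and (iii),
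\begin{align*}
\norm{(F_j)}_{X(Q_{R+2\ell})}&\le N\mathcal N+N(\delta+\theta)\norm{Du}_{X(Q_{R+4\ell})},\\
\norm{([|a|]_{B_1}Z_j)}_{X(Q_{R+2\ell})}&\le N\mathcal N.
\end{align*}
It remains to bound $|a-[a]_{B_1}|Z_j$. From the definition of $W_j$,
\[
Z_j\le N2^{j(d-1)}1_{B_{2^{1-j}}}*|Du|.
\]
Let $\gamma\in\{q,q_0\}$ and $1/\gamma_1=1/\gamma-1/(2d\gamma)$. By Young's inequality, convolution with $2^{j(d-1)}1_{B_{2^{1-j}}}$ maps $L_\gamma$ to $L_{\gamma_1}$ with norm at most $N2^{-j/2}$. By the John--Nirenberg inequality, $\norm{a-[a]_{B_1}}_{L_{2d\gamma}(B_1)}\le N\delta$ for a.e. $t$. H\"older's inequality for both values of $\gamma$ now gives
\[
\sum_{j\ge j_0}\norm{\,|a-[a]_{B_1}|Z_j}_{X(Q_{R+2\ell})}\le N\delta\rho^{1/2}\norm{Du}_{X(Q_{R+4\ell})}.
\]
Because $\rho^{1/2}=\theta^{1/2}\ell$, we conclude that
\[
\norm{(f_j,h_j)}_X\le N(\delta+\theta)\norm{Du}_{X(Q_{R+4\ell})}+N\theta^{-1/2}\ell^{-1}\mathcal N.
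\]

For each $j$, the function $|v_j|+|Dv_j|$ is bounded by a multiple of $\norm{u(t,\cdot)}_{L_1(B_1)}1_{Q_1}$. Also $\norm{a(t,\cdot)}_{L_{q_0}(B_1)}\le N[|a|]_{B_1}(t)$. Thus $v_j$ and $|a||Dv_j|$ belong to $L_{q_0}$, and Corollary \ref{rough} applies to every finite subfamily. Note that $\lambda_j^{1/2}v_j=\theta^{1/2}T_j^2\omega$ in $Q_{R+\rho}$. Combining the corollary with Lemma \ref{repr} and Lemma \ref{tools} (i), we arrive at
\begin{equation}\label{iterB}
\norm{Du}_{X(Q_R)}\le N(\theta^{1/2}+\delta\theta^{-1/2})\norm{Du}_{X(Q_{R+4\ell})}+N\theta^{-d-1}\ell^{-2d-2}\mathcal N.
\end{equation}

Choose $\theta$ and then $\delta$ so that the coefficient of the first norm on the right is at most $2^{-2d-3}$. Write \eqref{iterB} with $R=1-2^{-k-1}$ and $\ell=2^{-k-4}$, multiply by $2^{-(2d+3)k}$, and sum over $k\ge0$. The series converge because $\norm{Du}_{X(Q_1)}\le\Lambda\norm{Du}_{L_{q_0}(Q_1)}<\infty$. We obtain $\norm{Du}_{X(Q_{1/2})}\le N\mathcal N$ with $N$ independent of $\Lambda$. By \eqref{supX}, this is \eqref{estB}.
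\end{proof}

\section{Optimality of the exponent and proof of Theorem \ref{thmC}}\label{sec-C}

We begin with a periodic example in one space dimension. The mean over $y\in(0,2\pi)$ is denoted by $\wei{\cdot}$.

\begin{lemma}\label{cell}
Let $\gamma\in(1,\infty)$ and let $n\ge1$ be an integer. There are a smooth function $h(\tau)$ and trigonometric polynomials $\beta(\tau,y)$ and $v(\tau,y)$ in $y$ with mean zero, all $2$-periodic in $\tau$, with the following properties. The coefficients of $\beta$ are bounded, those of $v$ are Lipschitz, and
\begin{gather}
v_\tau-v_{yy}=h\beta_y,\label{cell1}\\
\int_0^2|h|^\gamma\,d\tau\le2,\qquad \int_0^2\wei{|v_y|}^\gamma\,d\tau\ge cn,\qquad \Big|\int_0^2\wei{\beta v_y}\,d\tau\Big|\le N.\label{cell2}
\end{gather}
For every interval $I$ of length $r^2$,
\begin{equation}\label{cell3}
\begin{gathered}
\fint_I\sup_y|\beta|^{\gamma'}\,d\tau\le N\max(1,1/r),\\
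\fint_I\sup_{|y-y'|\le2r}|\beta(\tau,y)-\beta(\tau,y')|^{\gamma'}\,d\tau\le N.
\end{gathered}
\end{equation}
The constants $c,N>0$ depend only on $\gamma$.
\end{lemma}

\begin{proof}
Let $E_0=[0,1]+2\bZ$. Obtain $E_k$ from $E_{k-1}$ by keeping the first and last quarters of each interval. In one period, $E_k$ consists of $2^k$ intervals of length $4^{-k}$. For $k\le n$, each of them meets $E_n$ in a set of measure $2^{-n-k}$. It follows that
\begin{equation}\label{density}
\fint_I1_{E_n}\,d\tau\le N2^{-n}\max(1,1/r)\quad\text{if }|I|=r^2.
\end{equation}
Choose a smooth periodic $h$ with $h=2^{n/\gamma}$ on $E_n$ and $\int_0^2|h|^\gamma\le2$. Set
\[
\beta=1_{E_n}(\tau)\sum_{k=1}^n2^{(n-k)/\gamma'}\sin(2^ky),\qquad v=\sum_{k=1}^n2^{-k}V_k(\tau)\cos(2^ky),
\]
where
\[
V_k(\tau)=2^{n-k/\gamma'}4^k\int_{-\infty}^\tau e^{-4^k(\tau-\sigma)}1_{E_n}(\sigma)\,d\sigma.
\]
Direct differentiation gives \eqref{cell1}. Since $0<1/\gamma'<1$, we have
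\[
|\beta|\le N2^{n/\gamma'}1_{E_n},\qquad |\beta(\tau,y)-\beta(\tau,y')|\le N2^{n/\gamma'}1_{E_n}\min(1,|y-y'|)^{1/\gamma'}.
\]
Thus \eqref{cell3} follows from \eqref{density}.

By \eqref{density}, $0\le V_k\le N2^{k/\gamma}\le N2^{n/\gamma}$. Therefore
\[
\Big|\int_0^2\wei{\beta v_y}\,d\tau\Big|\le N2^{-n}\sum_{k=1}^n2^{(n-k)/\gamma'}2^{n/\gamma}\le N.
\]
Finally, if $\tau\in E_{k-1}\setminus E_k$ with $1\le k\le n$, then $[\tau-3\cdot4^{-k},\tau]$ contains an interval of $E_k$. Hence
\[
2\wei{|v_y|}(\tau)\ge V_k(\tau)\ge e^{-3}2^{k/\gamma}.
\]
The sets $E_{k-1}\setminus E_k$ are disjoint and have measure $2^{-k}$ in each period. This proves the lower bound in \eqref{cell2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $\alpha_0\le s'$, let $\gamma=s$. Otherwise let $\gamma=q$. In both cases $\alpha_0\le\gamma'$, so it is enough to verify Assumption \ref{osc} with the exponent $\gamma'$. Take $h,\beta,v$ from Lemma \ref{cell}. Below they are evaluated at
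\[
\tau=t/\ep^2-\tau_*,\qquad y=x_1/\ep,
\]
where $\tau_*$ is a constant. In this proof, $N$ and $c$ depend only on $d,s,q$, while the constants in $O(\ep)$ may depend on everything except $\ep$. We construct solutions for which the norms on the right of \eqref{DP-est} stay bounded while the left-hand side tends to infinity with $n$.

Let $J=e_1\otimes e_2-e_2\otimes e_1$ and $\kappa\in(0,1)$. We use the matrices
\[
a=I+\kappa\chi(x)\beta J,\qquad 0\le\chi\le1,\quad |D\chi|\le1/\ep.
\]
The $L_{\gamma'}$-mean oscillation of $a$ in $x$ on any cylinder of radius $r$ is at most $N\kappa$. For $r\le\ep$, this follows from the two bounds in \eqref{cell3} with $r/\ep$ in place of $r$. For $r\ge\ep$, it follows from the first bound, applied at each fixed $x$. We fix $\kappa$ so small, independently of $n$ and $\ep$, that Assumption \ref{osc} holds. Note that
\begin{equation}\label{skew}
D_i(a_{ij}D_ju)=\Delta u+D_1(\kappa\chi\beta D_2u)-D_2(\kappa\chi\beta D_1u).
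\end{equation}

{\em Case 1: $\alpha_0\le s'$.} Take $\chi=1$, $\tau_*=0$, and
\[
u=h\,(x_2e_2-x_1e_1)+\kappa\ep v\,e_2,\qquad p=-\tfrac12\ep^{-2}h'\,(x_2^2-x_1^2).
\]
By \eqref{cell1} and \eqref{skew}, this pair solves \eqref{stokes-a} with $f=0$ and $g=0$. Moreover $D_1u_2=\kappa v_y$. For small $\ep$, periodicity and \eqref{cell2} give
\[
\norm{u}_{L_{s,q}(Q_1)}\le N,\qquad \norm{Du}_{L_{s,q}(Q_{1/2})}\ge c\kappa n^{1/s}.
\]
Since $n$ is arbitrary, this settles the first case.

{\em Case 2: $s'<\alpha_0\le q'$.} We first localize the example by a two-scale expansion, as in periodic homogenization. Given a ball $B=B_\varrho(x_*)\subset B_{1/2}$, take $\chi\in C_0^\infty(B_{\varrho/2}(x_*))$ with $\chi=1$ on $B_{\varrho/4}(x_*)$. Take also $\Phi\in C_0^\infty(B)$ with
\[
\Phi=\tfrac12(x_2-x_{*2})^2\ \text{ on }B_{\varrho/2}(x_*),\qquad |D\Phi|+|D^2\Phi|\le N.
\]
Let $b(\tau)=\wei{\beta v_y}$, let $\bar b$ be its mean, and let $C(\tau)$ be a periodic primitive of $b-\bar b$. Set
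\[
u=h\nabla\Phi+Ue_2,\qquad U=\kappa\ep\chi v-\kappa^2\ep^2C\,D_2(\chi^2).
\]

We write $\simeq$ for equality up to the divergence of a field that is uniformly $O(\ep)$ in $Q_1$. Integration in $x_1$ shows that any $O(\ep)$ function is $\simeq0$. The same is true of the product of a smooth function of $x$ with a bounded function of $(\tau,y)$ that is periodic in $y$ with mean zero. Hence
\[
U_t-\Delta U\simeq\kappa\ep^{-1}\chi(v_\tau-v_{yy})-\kappa^2(b-\bar b)D_2(\chi^2).
\]
On the support of $\chi$, we have $D_2u=he_2+O(\ep)$ and $D_1u=\kappa\chi v_ye_2+O(\ep)$. Therefore
\[
D_1(\kappa\chi\beta D_2u)-D_2(\kappa\chi\beta D_1u)\simeq\big(\kappa\ep^{-1}\chi h\beta_y-\kappa^2b\,D_2(\chi^2)\big)e_2.
\]
With $p=-(\partial_t-\Delta)(h\Phi)$, equations \eqref{cell1} and \eqref{skew} now give
\[
u_t-D_i(a_{ij}D_ju)+\nabla p\simeq D_2(\kappa^2\bar b\chi^2)\,e_2.
\]
By \eqref{cell2}, $|\bar b|\le N$. So $u$ solves \eqref{stokes-a} with
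\begin{gather*}
|f|\le N1_B+O(\ep),\qquad |g|+|u|\le N|h|1_B+O(\ep),\\
D_1u_2=\kappa v_y\quad\text{in }B_{\varrho/4}(x_*).
\end{gather*}
Both $u$ and $a-I$ vanish for $x\notin B$.

Next take $M$ disjoint balls in $B_{1/2}$ of radius $\varrho=cM^{-1/d}$. In the $i$-th ball, carry out the construction with $\tau_*=2i/M$. Add the resulting functions $u$, $p$, $f$, $g$, and $a-I$. As the balls are disjoint, the sum again solves \eqref{stokes-a}. The oscillation bound is unchanged when $\ep$ is small, since a ball of radius at most $\ep$ meets the support of at most one cutoff $\chi$.

The functions $h$ and $\wei{|v_y|}$ are continuous. By \eqref{cell2} with $\gamma=q$, we can therefore fix $M$ so large that, for every $\tau$,
\[
\frac1M\sum_{i=1}^M|h(\tau-2i/M)|^q\le2,\qquad \frac1M\sum_{i=1}^M\wei{|v_y|}^q(\tau-2i/M)\ge cn.
\]
Then, for all sufficiently small $\ep$ and a.e. $t$,
\[
\norm{\,|f|+|g|+|u|\,}_{L_q(B_1)}\le N,\qquad \norm{Du}_{L_q(B_{1/2})}\ge c\kappa n^{1/q}.
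\]
Taking $L_s$-norms in time and letting $n\to\infty$ completes the proof.
\end{proof}

\begin{remark}\label{rem-mu}
The estimate \eqref{DP-est} cannot hold with a constant independent of $\mu$, even for $a=\mu(t)I$ with $\mu\ge1$ and $\int_{-1}^0\mu\le2$. In particular, the last term of \eqref{estA} cannot be omitted.

To see this, let $\Gamma(\sigma,x)$ be the one-dimensional heat kernel, extended by zero to $\sigma\le0$. Let $H(\sigma,x)$ be a finite linear combination of the functions $\partial_y^k\Gamma(\sigma,x-y)|_{y=2}$. Since $\Gamma(\sigma,x-y)$ is entire in $y$ for $\sigma>0$, such combinations approximate
\[
e^{-n^2\sigma}\sin nx=\int_\bR\Gamma(\sigma,x-y)\sin ny\,dy
\]
arbitrarily well in $C^1([1,2]\times[-1,1])$. Fix a sufficiently good approximation $H$. Let $\sigma(t)$ be continuous with slope one, except on $(-1/8-\ep,-1/8)$, where it rises linearly from $0$ to $1$. Then $u=H(\sigma(t),x_1)e_2$ solves \eqref{stokes-a} with $\mu=\sigma'$, $f=0$, and $g=0$. For small $\ep$ it satisfies $\norm{Du}_{L_{s,q}(Q_{1/2})}\ge cn\norm{u}_{L_{s,q}(Q_1)}$, and $n$ is arbitrary.
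\end{remark}

\begin{thebibliography}{99}

\bibitem{AJ} K. F. Andersen and R. T. John, Weighted inequalities for vector-valued maximal functions and singular integrals, Studia Math. 69 (1980), 19--31.

\bibitem{BDS} M. Bul\'\i\v cek, L. Diening, and S. Schwarzacher, Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems, Anal. PDE 9 (2016), 1115--1151.

\bibitem{CaMP} D. Cao, T. Mengesha, and T. Phan, Weighted-$W^{1,p}$ estimates for weak solutions of degenerate and singular elliptic equations, arXiv:1612.05583.

\bibitem{CMP} M. Carozza, G. Moscariello, and A. Passarelli di Napoli, Linear elliptic equations with BMO coefficients, Rend. Lincei Mat. Appl. 10 (1999), 17--23.

\bibitem{CSYT} C.-C. Chen, R. M. Strain, H.-T. Yau, and T.-P. Tsai, Lower bound on the blow-up rate of the axisymmetric Navier--Stokes equations, Int. Math. Res. Not. (2008), rnn016.

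\bibitem{CFL} F. Chiarenza, M. Frasca, and P. Longo, Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients, Ricerche Mat. 40 (1991), 149--168.

\bibitem{CRW} R. R. Coifman, R. Rochberg, and G. Weiss, Factorization theorems for Hardy spaces in several variables, Ann. of Math. 103 (1976), 611--635.

\bibitem{CUMP} D. Cruz-Uribe, J. M. Martell, and C. P\'erez, Weights, Extrapolation and the Theory of Rubio de Francia, Birkh\"auser, 2011.

\bibitem{DK} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, Trans. Amer. Math. Soc. 370 (2018), 5081--5130; arXiv:1603.07844.

\bibitem{DKP} H. Dong, D. Kim, and T. Phan, Boundary Lebesgue mixed-norm estimates for non-stationary Stokes systems with VMO coefficients, arXiv:1910.00380.

\bibitem{DKw} H. Dong and H. Kwon, Interior and boundary mixed norm derivative estimates for nonstationary Stokes equations, arXiv:2308.09220.

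\bibitem{DP} H. Dong and T. Phan, Mixed-norm $L_p$-estimates for non-stationary Stokes systems with singular VMO coefficients and applications, J. Differential Equations 276 (2021), 342--367; arXiv:1805.04143.

\bibitem{DLW} R. Dong, D. Li, and L. Wang, Interior $L_p$ regularity for Stokes systems, arXiv:2212.13698.

\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971), 107--115.

\bibitem{Jan} S. Janson, Mean oscillation and commutators of singular integral operators, Ark. Mat. 16 (1978), 263--270.

\bibitem{Jin} B. J. Jin, On the Caccioppoli inequality of the unsteady Stokes system, Int. J. Numer. Anal. Model. Ser. B 4 (2013), 215--223.

\bibitem{Kim} I. Kim, A weighted $L_q(L_p)$-theory for fully degenerate second-order evolution equations with unbounded time-measurable coefficients, arXiv:2301.00492.

\bibitem{Kry} N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, Comm. Partial Differential Equations 32 (2007), 453--475.

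\bibitem{KP} N. V. Krylov and E. Priola, Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations, Arch. Ration. Mech. Anal. 225 (2017), 1089--1126; arXiv:1607.00957.

\bibitem{Pas} G. Pascale, CZ estimates for some linear and nonlinear elliptic systems with discontinuous coefficients, Ricerche Mat. (2026), doi:10.1007/s11587-026-01148-y.

\bibitem{RRT} J. L. Rubio de Francia, F. J. Ruiz, and J. L. Torrea, Calder\'on--Zygmund theory for operator-valued kernels, Adv. Math. 62 (1986), 7--48.

\bibitem{Serrin} J. Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, Arch. Rational Mech. Anal. 9 (1962), 187--195.

\bibitem{Str} B. Stroffolini, Elliptic systems of PDE with BMO-coefficients, Potential Anal. 15 (2001), 285--299.

\bibitem{Wolf} J. Wolf, On the local regularity of suitable weak solutions to the generalized Navier--Stokes equations, Ann. Univ. Ferrara 61 (2015), 149--171.

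\end{thebibliography}
\end{document}
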